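\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{On algebraic equations solvable by polynomial continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the general equation of degree $d$ can be solved by a
continued fraction, whose entries are rational functions of the index
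and of the coefficients of the equation, if and only if $d\le 3$. If
square roots may be extracted beforehand, the condition becomes
$d\le 5$. The negative statements follow from a sharp inequality: an
algebraic function that is the limit of a ratio of two solutions of a
linear recurrence of order $r$ with polynomial coefficients has
essential dimension at most $r-1$. In particular, the formulae of
Badziahin and Cohen for cubic irrationals have no analogue in any
higher degree.
\end{abstract}

{\footnotesize{\em Keywords}: polynomial continued fractions,
algebraic functions, Ap\'ery limits, essential dimension

Math Subject Classification 2020: 11J70, 12F10, 30B70, 39A06}

\section{Introduction}

A continued fraction
\begin{equation}\label{cf}
a_0+\cfrac{\beta_1}{a_1+\cfrac{\beta_2}{a_2+\cdots}},\qquad
a_n,\beta_n\in K,\quad \beta_n\neq0,
\end{equation}
is called polynomial over a field $K$ if, on each residue class modulo
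some period $T$, its entries $a_n$ and $\beta_n$ agree for large $n$
with rational functions from $K(n)$. The denominators of these
functions can be cleared, which explains the name. Most of the
classical expansions, such as those of $e$, $\pi$, $\zeta(3)$ and
$(1+t)^{1/d}$, are of this kind. We refer to~\cite{bow_mcl} for the
general notion and to~\cite{cohen_book} for a large collection of
examples.

By Lagrange's theorem, every real quadratic irrational has a
polynomial continued fraction over $\QQ$. In 2005, Mc~Laughlin and
Wyshinski~\cite{mcl_wys} asked whether all real algebraic numbers have
one. Badziahin~\cite{badziahin} confirmed that for cubic irrationals.
He found a single polynomial continued fraction over $\QQ(t,a)$ for a
root of $x^3-tx^2-a$ and showed that every real cubic irrational is a
M\"obius transform of one of its values. Another proof was later given
by Cohen~\cite{cohen_cubic}. So in degrees two and three there is a
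general formula that solves the equation by a continued fraction. In
higher degrees such expansions are known only for special equations,
for example for binomials and trinomials.

In this paper we determine the degrees in which a general formula
exists. It does not exist for any $d\ge4$, whatever the period and the
degrees of the entries are. This stays true if the formula is only
required to work for the rational equations in some small box, and if
the root is allowed to be any rational function of the limit. A
preliminary extraction of square roots helps for $d=4$ and $d=5$, but
not beyond (Theorem~\ref{th3}). We are not aware of an earlier
obstruction of this kind.

Our results are about formulae. They do not exclude that each
individual algebraic number has its own sporadic expansion, so the
question of Mc~Laughlin and Wyshinski over $\QQ$ remains open. They do
give a negative answer to the same question over $\QQ(t_1,t_2)$ for
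almost all positive real $t_1,t_2$, see Section~\ref{sec_analysis}.

The convergents of~\eqref{cf} are ratios of two solutions of a
recurrence of order two. We work with recurrences of any order $r$,
where the corresponding limits are known as Ap\'ery
limits~\cite{cha_str}. Theorem~\ref{th1} states that an algebraic
Ap\'ery limit has essential dimension, in the sense of Buhler and
Reichstein~\cite{buh_rei}, at most $r-1$. This bound is attained for
every $r$, and it gives the exact order needed to solve the general
equation of degree at most six (Theorem~\ref{th4}).

The reason behind the bound can be seen when
$\beta_n/(a_{n-1}a_n)$ tends to a non-constant function $s$ of the
parameters. Then~\eqref{cf} converges wherever
$s\notin(-\infty,-1/4]$. Hence the limit is single-valued on entire
level sets of $s$, and an algebraic function with this property
essentially depends on one parameter. We show that for any recurrence,
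however degenerate, there are $r-1$ functions that play the role
of~$s$.

The thresholds 3 and 5 also appear in complex dynamics.
McMullen~\cite{mcmullen} proved that generally convergent purely
iterative root-finding algorithms exist only in degrees $d\le3$, and
Doyle and McMullen~\cite{doy_mcm} proved that towers of them exist
only for $d\le5$. That setting is different from ours: one rational
map is iterated, and it has to converge on a dense open set. Here the
map changes at every step and the set of convergence may be small.

\section{Preliminaries and main results}\label{sec_main}

Let $V$ be an irreducible complex algebraic variety and $K=\CC(V)$. We
may replace $V$ by any dense Zariski open subset, and we call this
shrinking $V$. In particular, $V$ is assumed to be smooth and affine.
Unless stated otherwise, topological terms refer to the classical
topology. A subset of $V$, or of $\RR^d$, is called \emph{thick} if
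its closure has positive Lebesgue measure. For example, the rational
points of a box form a thick subset of $\RR^d$. All transcendence
degrees are taken over $\CC$.

\begin{definition}
A \textbf{scheme of order $r$} over $K$ is a pair of sequences
$p_n,q_n\in K$ that for all large $n$ satisfy the same recurrence
\begin{equation}\label{rec}
u_{n+r}=c_1(n)u_{n+r-1}+\cdots+c_r(n)u_n,\qquad c_i\in K(n),\quad
c_r\neq0.
\end{equation}
It \textbf{converges} at $v\in V$ if $p_n(v)$ and $q_n(v)\neq0$ are
defined for large $n$ and $p_n(v)/q_n(v)$ has a limit $\xi(v)\in\CC$.
It \textbf{solves} a polynomial $f\in K[X]$ if for some $R\in K(X)$
the set
\begin{equation}\label{def_s}
S:=\{v\in V:\ \xi(v)\mbox{ exists and }R(v,\xi(v))\mbox{ is a root of
}f(v,X)\}
\end{equation}
is thick.
\end{definition}

We use the same terms for a polynomial continued fraction over $K$ and
its convergents. As usual, its convergence at $v$ includes the
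requirement that all the entries are defined at $v$ and that
$\beta_n(v)\neq0$.

The numerators and denominators of the convergents satisfy
$u_n=a_nu_{n-1}+\beta_nu_{n-2}$. Hence for large $n$ the vector
$(u_{T(n+1)},u_{T(n+1)-1})$ is obtained from $(u_{Tn},u_{Tn-1})$ by a
matrix from $\mathrm{GL}_2(K(n))$. Write its first row as
\begin{equation}\label{contr}
u_{T(n+1)}=m_1(n)u_{Tn}+m_2(n)u_{Tn-1}.
\end{equation}
If $m_2=0$ then $(p_{Tn},q_{Tn})$ is a scheme of order one. Otherwise
we eliminate $u_{Tn-1}$ and get a scheme of order two.

Let $f\in K[X]$ be monic and irreducible, and let $x$ be its root. The
\emph{essential dimension} $\ed(f)$ is the least transcendence degree
of a field $F$, $\CC\subset F\subset K$, such that $K(x)/K$ has a
generator whose minimal polynomial lies in $F[X]$. Our central result
is the following.

\begin{theorem}\label{th1}
If a scheme of order $r$ solves $f$ then $\ed(f)\le r-1$. In
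particular, if a polynomial continued fraction solves $f$ then
$\ed(f)\le1$.
\end{theorem}

For continued fractions it is enough to look at real points.

\begin{theorem}\label{th2}
Let $K=\CC(t_1,\ldots,t_d)$. Suppose that for some polynomial
continued fraction over $\RR(t_1,\ldots,t_d)$ and some $R\in K(X)$ the
set $S\cap\RR^d$ is thick in $\RR^d$. Then $\ed(f)\le1$.
\end{theorem}

We apply these results to the general polynomial
$$
f_d(X):=X^d+t_1X^{d-1}+\cdots+t_d\quad\mbox{over}\quad
K_d:=\CC(t_1,\ldots,t_d),\qquad d\ge2.
$$

\begin{theorem}\label{th3}
\begin{itemize}
\item[(a)] A polynomial continued fraction over $K_d$ that solves
$f_d$ exists if and only if $d\le3$.
\item[(b)] Such a continued fraction exists over some field, obtained
from $K_d$ by successively adjoining finitely many square roots, if
and only if $d\le5$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th4}
\begin{itemize}
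\item[(a)] The least order of a scheme over $K_d$ that solves $f_d$ is
at least $\lfloor d/2\rfloor+1$. For $d\le6$ it equals
$\lfloor d/2\rfloor+1$.
\item[(b)] The least order of a scheme over $\CC(t_1,\ldots,t_s)$ that
solves the minimal polynomial of $\sqrt{t_1}+\cdots+\sqrt{t_s}$ equals
$s+1$.
\end{itemize}
\end{theorem}

The lower bounds in Theorems~\ref{th3} and~\ref{th4} are deduced from
Theorem~\ref{th1} in Section~\ref{sec_analysis}, and the matching
expansions are constructed in Section~\ref{sec_constr}. The remaining
sections contain the proofs of Theorems~\ref{th1} and~\ref{th2}.

\section{Analysis of the results}\label{sec_analysis}

We will repeatedly use the following fact from Galois theory. If a
subfield $F$ is algebraically closed in $K$ then the restriction map
$\Gal(K\overline F/K)\to\Gal(\overline F/F)$ is an isomorphism. Hence
every finite extension $E$ of $K$ inside $K\overline F$ satisfies
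\begin{equation}\label{descent}
E=K\cdot(E\cap\overline F),\qquad [E\cap\overline F:F]=[E:K].
\end{equation}

To apply Theorem~\ref{th1} we need lower bounds for the essential
dimension. Those below are due to Buhler and
Reichstein~\cite{buh_rei,buh_rei2}. We add a short proof in the form
that suits us.

\begin{lemma}\label{lem_ed}
Let $\ell$ be a prime and let $E=\CC(z_1,\ldots,z_d)$ be a finite
Galois extension of $K$. Suppose that for each $i\le s$ the group
$\Gal(E/K)$ contains the automorphism that multiplies $z_i$ by a
primitive $\ell$-th root of unity and fixes the other variables. Let
$K^*/K$ be a finite extension whose Galois closure has degree coprime
to $\ell$. If $E\subset K^*\overline F$ for a field $F$ with
$\CC\subset F\subset K^*$, then $\trdeg F\ge s$.
\end{lemma}

\begin{proof}
After enlarging the fields we may assume that $K^*/K$ is Galois and
that $F$ is algebraically closed in $K^*$. Put $E^*:=EK^*$ and
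$F_1:=E^*\cap\overline F$. By~\eqref{descent}, the restriction
$\Gal(E^*/K^*)\to\Gal(F_1/F)$ is an isomorphism.

Consider the valuation of $E$ given by the lexicographic order of
vanishing in $z_1,\ldots,z_s$. The given automorphisms generate a
subgroup $(\ZZ/\ell\ZZ)^s$ of its inertia group. Extend the valuation
to $E^*$. The inertia group of $E^*/K$ maps onto that of $E/K$, and
the order of the kernel is coprime to $\ell$. So it also contains a
subgroup $H\cong(\ZZ/\ell\ZZ)^s$. Being an $\ell$-group, $H$ acts
trivially on $K^*$. Therefore it embeds into the inertia group of
$F_1/F$.

In residue characteristic zero the last group is dual to a finite
quotient of the value group of $F_1$, and this value group has
rational rank at most $\trdeg F$, see~\cite[Chapter VI, \S\S10
and~12]{zar_sam}. Hence the inertia group is abelian with at most
$\trdeg F$ generators, and $s\le\trdeg F$.
\end{proof}

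The splitting field $E$ of $f_d$ is the field of rational functions in
the $d$ roots. The group $S_d$ contains $\lfloor d/\ell\rfloor$
disjoint $\ell$-cycles. For each of them, let $y_0,\ldots,y_{\ell-1}$
be the Lagrange resolvents of the roots that it moves. The cycle
multiplies $y_1$ by a primitive $\ell$-th root of unity and fixes all
$y_k/y_1^k$. So Lemma~\ref{lem_ed} applies with
$s=\lfloor d/\ell\rfloor$.

For $\ell=2$ and $K^*=K_d$ we get
\begin{equation}\label{ed_fd}
\ed(f_d)\ge\lfloor d/2\rfloor.
\end{equation}
Together with Theorem~\ref{th1}, this gives the lower bound in
Theorem~\ref{th4}(a) and excludes $d\ge4$ in Theorem~\ref{th3}(a).

Next, let $K^*$ be obtained from $K_d$ by adjoining square roots. The
degree of its Galois closure is a power of two. For $d\ge3$ the Galois
group of $f_d$ over $K^*$ then contains $A_d$, so $f_d$ stays
irreducible. Lemma~\ref{lem_ed} with $\ell=3$ shows that its essential
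dimension over $K^*$ is at least $\lfloor d/3\rfloor$. This excludes
$d\ge6$ in Theorem~\ref{th3}(b). Finally, the choice $\ell=2$,
$z_i=\sqrt{t_i}$ gives the lower bound in Theorem~\ref{th4}(b).

Lemma~\ref{lem_ed} is not affected by additional variables. So all
these conclusions also hold for formulae that contain any number of
free auxiliary parameters, such as the coefficients of a preliminary
M\"obius transformation.

We finish with two consequences for real numbers. Fix $d\ge4$ and any
finite list of polynomial continued fractions over
$\QQ(t_1,\ldots,t_d)$, each with its own function $R$. By
Theorem~\ref{th2} and~\eqref{ed_fd}, the points of $\QQ^d$ at which at
least one of them produces a root of $f_d$ form a nowhere dense subset
of $\RR^d$.

Secondly, \emph{for almost all positive real $t_1,t_2$ the number
$\sqrt{t_1}+\sqrt{t_2}$ has no polynomial continued fraction over the
field $\QQ(t_1,t_2)$}. Indeed, almost all pairs are algebraically
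independent. For such a pair, any expansion is a specialisation of one
of the countably many polynomial continued fractions over the field of
rational functions in two variables over $\QQ$. By Theorem~\ref{th2},
each of those equals $\sqrt{t_1}+\sqrt{t_2}$ only on a null set. On
the other hand, each summand has the periodic expansion with $a_0=1$,
$a_n=2$ and $\beta_n=t_i-1$. So the values of polynomial continued
fractions over $\QQ(t_1,t_2)$ are not closed under addition.

\section{Constructing the expansions}\label{sec_constr}

The constructions of this section combine classical tools, and all of
them come from series $\sum\tau_n$. If the terms $\tau_n$ satisfy a
non-trivial recurrence of order at most $k$ over $K(n)$, then the
partial sums $p_n$ together with $q_n=1$ form a scheme of order at
most $k+1$. If all $\tau_n$ are non-zero and
$s_n:=\tau_n/\tau_{n-1}$ is a rational function of $n$, then by
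Euler's identity the partial sums are the convergents of the
polynomial continued fraction
\begin{equation}\label{euler}
\tau_0+\cfrac{\tau_1}{1-\cfrac{s_2}{1+s_2-\cfrac{s_3}{1+s_3-\cdots}}}.
\end{equation}

For example, $\tau_n=\binom{1/2}{n}\sum_{i=1}^s(t_i-1)^n$ satisfies a
recurrence of order at most $s$, and the series converges to
$\sum\sqrt{t_i}$ when all $|t_i-1|<1$. This gives the upper bound in
Theorem~\ref{th4}(b).

\begin{lemma}\label{lem_lagr}
Let $U\in K[w]$ be a polynomial of degree $k\ge1$ with
$c:=U(0)\neq0$, and let $\phi$ be either $-U/c$ or $-c/U$. Then the
sequence
$$
\tau_n:=\frac1{2n+1}\,\mathop{\mathrm{Res}}_{w=0}
\frac{\phi(w)^{2n+1}}{w^{n+1}}
$$
satisfies, for large $n$, a non-trivial recurrence of order at most
$k$ over $K(n)$.
\end{lemma}

\begin{proof}
Treat $n$ as a variable. On the $K(n)$-space $M:=K(n)[w,1/(wU)]$
consider the operator
$$
\nabla g:=\frac{dg}{dw}+\psi g,\qquad
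\psi:=(2n+1)\frac{\phi'}{\phi}-\frac{n+1}{w}.
$$
We claim that $\dim M/\nabla M\le k$. To check this we may replace $K$
by $\overline K$. The function $\psi$ is a sum of at most $k+1$
partial fractions with simple poles $\theta$. Each of its residues, as
well as their sum $\pm(2n+1)k-n-1$, is a non-constant polynomial in
$n$ and hence is not an integer. So for $j\ge1$ the function
$\nabla(w-\theta)^{-j}$ has a pole of exact order $j+1$ at $\theta$,
and $\nabla w^j$ has exact degree $j-1$. Their other poles are at most
simple. Therefore $M/\nabla M$ is spanned by the fractions
$1/(w-\theta)$. These satisfy the relation $\nabla1=\psi$, and the
claim follows.

Consequently $\sum_{i=0}^kb_i(n)(\phi^2/w)^i=\nabla g$ for some
$g\in M$ and some $b_i\in K(n)$, not all zero. Let $n$ be a large
integer and multiply this by $\phi^{2n+1}w^{-n-1}$. The right hand
side becomes the derivative of a rational function. Taking residues at
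zero, we get $\sum_ib_i(n)(2n+2i+1)\tau_{n+i}=0$.
\end{proof}

In characteristic zero, every field extension of degree $d=2,\ldots,6$
has a generator $y$ with the respective minimal polynomial
$$
y^2+cy+c,\qquad y^3+cy+c,\qquad y^4+by^2+cy+c,
$$
$$
y^5+by^3+cy+c,\qquad y^6+ay^4+by^2+cy+c.
$$
For $d\le4$ this is elementary, and for $d=5,6$ these are the theorems
of Hermite and Joubert, see~\cite[Main Theorem and Section 7]{kraft}.
Apply it to the extension generated by a root $x$ of $f_d$. Put
$k=\lfloor d/2\rfloor$ and let $U$ be $w+c$, $w^2+bw+c$ or
$w^3+aw^2+bw+c$ for $k=1,2,3$ respectively. Then the equation for $y$
reads $y=\phi(y^2)$, where $\phi=-U/c$ for even $d$ and $\phi=-c/U$
for odd $d$.

By~\eqref{ed_fd}, the $k$ non-leading coefficients of $U$ are
algebraically independent. So there is a non-empty open subset of $V$
on which $|c|>168$ and the other non-leading coefficients have
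absolute value less than one. On this set $|U(w)/c-1|<1/2$ for
$|w|\le4$. Hence $\phi(y^2)$ is holomorphic for $|y|\le2$ and is less
than two in absolute value there. By Lagrange's inversion theorem, the
series $\sum\tau_n$ from Lemma~\ref{lem_lagr} converges to a solution
of $y=\phi(y^2)$. Since $x$ is a polynomial in $y$ over $K_d$, we
obtain a scheme of order at most $k+1$ that solves $f_d$. This is the
upper bound in Theorem~\ref{th4}(a). For $d\le3$ we have
$\tau_n=-\frac1{2n+1}\binom{\pm(2n+1)}{n}c^{-n}$, and~\eqref{euler}
gives the continued fraction required in Theorem~\ref{th3}(a).

It remains to treat $d=4$ and $d=5$ in Theorem~\ref{th3}(b). Here we
follow Klein~\cite{klein}. Put
$$
y(z):={}_2F_1\left(\tfrac14,-\tfrac1{12};\tfrac23;z\right)\ \mbox{ for
}d=4,\qquad
y(z):={}_2F_1\left(\tfrac{11}{60},-\tfrac1{60};\tfrac23;z\right)\
\mbox{ for }d=5.
$$
Let $\tilde y=z^{1/3}(1+\cdots)$ be the second solution of the same
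hypergeometric equation and let $\zeta=\tilde y/y$. The exponent
differences are $(\frac13,\frac12,\frac13)$ and
$(\frac13,\frac12,\frac15)$ respectively. By the theorem of
Schwarz~\cite{schwarz}, $z$ is a rational function of $\zeta$, and
$\CC(\zeta)/\CC(z)$ is a Galois extension whose group $A_d$ acts on
$\zeta$ by M\"obius transformations. The Wronskian formula gives
$$
\zeta'=\tfrac13z^{-2/3}(1-z)^{-1/2}y^{-2}.
$$
So $y$ is algebraic, and $\eta:=\zeta''/\zeta'$ belongs to
$\CC(z,y'/y)\subset\CC(z,y)$. An element of $A_d$ fixes $\eta$
precisely when it acts on $\zeta$ by an affine map. Such elements form
a cyclic group that contains the local monodromy
$\zeta\mapsto e^{2\pi i/3}\zeta$. Hence the stabiliser of $\eta$ is
generated by a 3-cycle.

Now adjoin to $K_d$ the square root of the discriminant of $f_d$. Over
the resulting field the splitting field $E$ has the group $A_d$. The
twist of $\PP^1$ by this extension is a conic, and it acquires a point
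over a field $K^*$ obtained by adjoining one more square root. As
$A_d$ has no subgroup of index two, $\Gal(EK^*/K^*)=A_d$. The point is
an element of $\PP^1(EK^*)$ on which $A_d$ acts by the same M\"obius
transformations as on $\zeta$. It is non-constant because $A_d$ has no
fixed point in $\PP^1(\CC)$. So we can identify it with $\zeta$, and
then $z\in K^*$. The field $K^*(\eta)$ is the fixed field of a
3-cycle, so it contains a root of $f_d$. Thus this root is a
polynomial in $\eta$ over $K^*$, and therefore a polynomial in $y(z)$.
The series for $y(z)$ converges on the non-empty open set $0<|z|<1$,
and~\eqref{euler} turns it into a polynomial continued fraction over
$K^*$ that solves $f_d$.

\section{Monomials and leading ratios}

\begin{definition}
Fix $m\in\NN$. A \textbf{monomial} is a sequence
\begin{equation}\label{monom}
\mu(n)=\Gamma(n)^\kappa\rho^n\exp\Bigg(\sum_{l=1}^{m-1}\gamma_l
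n^{1-l/m}\Bigg)n^\nu(\log n)^k,
\end{equation}
where $\kappa\in\frac1m\ZZ$, $k\in\ZZ$, $\rho\in\CC^*$ and
$\gamma_l,\nu\in\CC$. Its \textbf{data} and its \textbf{size} are the
vectors
$$
(\kappa,\rho,\gamma_1,\ldots,\gamma_{m-1},\nu,k)\quad\mbox{and}\quad
(\kappa,\log|\rho|,\re\gamma_1,\ldots,\re\gamma_{m-1},\re\nu,k).
$$
Monomials are called distinct if their data are distinct.
\end{definition}

A ratio of monomials is a monomial. If the size of $\mu$ is zero then
$|\mu(n)|=1$. Otherwise $|\mu(n)|$ tends to infinity or to zero,
according to the sign of the first non-zero entry of the size.

\begin{lemma}\label{lem_indep}
Let $\mu_1,\ldots,\mu_s$ be distinct monomials with the same absolute
value $w_n$. If $\sum_jz_j\mu_j(n)=o(w_n)$ with $z_j\in\CC$, then all
$z_j$ are zero.
\end{lemma}

\begin{proof}
It is enough to show that for $\chi=\mu_j/\mu_{j'}$ with $j\neq j'$
the sum $\Sigma_N:=\sum_{n=2}^N\chi(n)/n$ is $o(\log N)$. Indeed, we
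then divide the given relation by $n\mu_{j'}(n)$, sum over $n$ and get
$z_{j'}\log N=o(\log N)$.

Write $\chi(n)=\rho^ne^{i\theta(n)}$, where $|\rho|=1$ and $\theta(t)$
is a real linear combination of $\log t$ and the powers $t^{1-l/m}$.
We have $\chi(n+1)/(n+1)=\rho\chi(n)/n+o(1/n)$, whence
$(1-\rho)\Sigma_N=o(\log N)$. This settles the case $\rho\neq1$.

If $\rho=1$ then $t\theta'(t)$ is a non-zero polynomial in $t^{1/m}$,
so its reciprocal is bounded and monotone for large $t$. Integration
by parts shows that $\int_2^Ne^{i\theta(t)}t^{-1}dt$ is bounded. The
derivative of the integrand is $O(t^{-1-1/m})$, so $\Sigma_N$ is
bounded as well.
\end{proof}

It follows that sequences which are asymptotic to distinct monomials
are linearly independent.

The set where $p_n/q_n$ converges can be irregular, because $q_n$ may
oscillate and come close to zero. For this reason we use a weaker
notion of limit.

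\begin{definition}
A number $\xi\in\CC$ is a \textbf{leading ratio} of two complex
sequences $p_n,q_n$ if there is a monomial $\mu$ such that
$$
0<\limsup_{n\to\infty}|q_n/\mu(n)|<\infty\quad\mbox{and}\quad
p_n-\xi q_n=o(|\mu(n)|).
$$
\end{definition}

\begin{lemma}\label{lem_ratio}
Let $u_j(n)\sim\mu_j(n)$, $1\le j\le r$, where the monomials $\mu_j$
are distinct. Let $p_n=\sum P_ju_j(n)$ and $q_n=\sum Q_ju_j(n)$, where
not all the coefficients vanish. Among the indices with
$(P_j,Q_j)\neq(0,0)$, let $J$ be the set of those for which $|\mu_j|$
grows fastest. Then $\xi$ is a leading ratio of $p_n,q_n$ if and only
if
\begin{equation}\label{prop}
P_j=\xi Q_j\quad\mbox{for all }j\in J.
\end{equation}
In particular, there is at most one leading ratio. If
$p_n/q_n\to\xi\in\CC$ then $\xi$ is the leading ratio.
\end{lemma}

\begin{proof}
Let $w_n=|\mu_j(n)|$ for $j\in J$, so that $p_n,q_n=O(w_n)$. By
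Lemma~\ref{lem_indep}, the condition~\eqref{prop} is equivalent to
$p_n-\xi q_n=o(w_n)$. If it holds then $Q_j\neq0$ for $j\in J$. So
$q_n$ is not $o(w_n)$, and $\xi$ is a leading ratio.

Conversely, let $\xi$ be a leading ratio with the monomial $\mu$.
Since $q_n$ is $O(w_n)$ but not $o(|\mu(n)|)$, the ratio
$|\mu(n)|/w_n$ cannot tend to infinity. Hence it is bounded and
$p_n-\xi q_n=o(w_n)$. The same estimate holds if $p_n/q_n\to\xi$.
\end{proof}

\section{Asymptotics of the solutions}\label{sec_asymp}

We start from the formal theory of the recurrence~\eqref{rec}. Let
$e(n)$ be a symbol of the form~\eqref{monom} with $k=0$ and with
$\rho\neq0$, $\gamma_l$, $\nu$ taken from $\overline K$. Then
$e(n+1)/e(n)$ is a well-defined element of the ring
$$
\Lambda:=\overline K((n^{-1/m}))[\log n].
$$
So it makes sense to substitute a product $e(n)g(n)$ with
$g\in\Lambda$ into~\eqref{rec}. We order the terms $n^a(\log n)^k$ by
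growth. The degree of $g\in\Lambda$ is the exponent $a$ in its leading
term. The following theorem is due to Birkhoff~\cite{birkhoff}, see
also~\cite{praagman} and~\cite[Chapter 6]{put_sin}.

\medskip
\noindent\textbf{Theorem B.} \emph{For some $m$ the
recurrence~\eqref{rec} has $r$ formal solutions $e_j(n)g_j(n)$,
$g_j\in\Lambda$, such that the matrix
\begin{equation}\label{casorati}
\widehat B(n):=\left(\frac{e_j(n+i)}{e_j(n)}\,g_j(n+i)\right)_{0\le
i<r,\ 1\le j\le r}
\end{equation}
has non-zero determinant. The collection of the symbols $e_j$, taken
up to rational powers of $n$, depends only on the recurrence.}
\medskip

This statement is purely algebraic. It is usually formulated over
$\CC$, and it applies here because $\overline K$ and $\CC$ are
isomorphic as abstract fields.

We normalise the formal solutions as follows. After increasing $m$, we
make equal those $e_j$ that differ by a rational power of $n$. Among
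the solutions with the same $e_j$ we then take linear combinations, so
that the leading terms of the $g_j$ become distinct and have
coefficient one. Finally, we move the power of $n$ in each leading
term into $e_j$. Now $g_j$ has the leading term $(\log n)^{k_j}$, and
the formal monomials
$$
\mu_j(n):=e_j(n)(\log n)^{k_j},\qquad 1\le j\le r,
$$
have distinct data.

\begin{definition}
Suppose that not all the entries of the data of $\mu_i/\mu_j$ lie in
$\CC$. The first entry that does not is called \textbf{critical} and
is denoted by $\lambda_{ij}$.
\end{definition}

Consider the field generated over $\CC$ by the coefficients of the
minimal polynomials over $K$ of all the critical entries. From now on,
$F$ denotes its algebraic closure in $K$.

\begin{lemma}\label{lem_trdeg}
One has $\trdeg F\le r-1$.
\end{lemma}

\begin{proof}
Let $F'$ be the field generated over $\CC$ by all $\lambda_{ij}$. It
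does not change if the $e_j$ are multiplied by rational powers of $n$.
By the uniqueness in Theorem~B, it is therefore stable under
$\Gal(\overline K/K)$. So it contains the coefficients of the minimal
polynomials, and $\trdeg F\le\trdeg F'$.

Write $i\sim_lj$ if the first $l$ entries of the data of $\mu_i/\mu_j$
lie in $\CC$. These are equivalence relations on $\{1,\ldots,r\}$, and
each of them refines the previous one. The entry $\lambda_{ij}$ stands
at position $l$ exactly when $i\sim_{l-1}j$ and $i\not\sim_lj$.
Suppose that a class of $\sim_{l-1}$ splits into $s$ classes of
$\sim_l$, with representatives $i_1,\ldots,i_s$. Then the critical
entries that arise from this splitting lie in
$\CC(\lambda_{i_1i_2},\ldots,\lambda_{i_1i_s})$. Thus the splitting
adds $s-1$ classes and at most $s-1$ generators of $F'$. We start with
one class and end with at most $r$, so $F'$ has at most $r-1$
generators.
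\end{proof}

Next, we pass from formal solutions to true ones. For an integer $L$,
let $g_j^*$ be the finite sum of the terms of $g_j$ of degree at least
$-L$. Let $B(n)$ be the matrix~\eqref{casorati} with $g_j^*$ in place
of $g_j$. Denote by $A(n)$ the companion matrix of~\eqref{rec} and put
$$
\Theta(n):=\mathrm{diag}\left(\frac{e_j(n+1)}{e_j(n)}\right),\qquad
\Delta(n):=A(n)B(n)-B(n+1)\Theta(n).
$$
With $\widehat B$ in place of $B$, the last expression would be zero.
Also, for large $L$ the determinants of $B$ and $\widehat B$ have the
same leading term. Hence there is a constant $C$, independent of $L$,
with the following properties for all large $L$. The entries of
$\Delta$ have degree less than $C-L$, those of $\Theta^{-1}$ have
degree less than $C$, and the cofactors of $B$ have degree less than
$C+\deg\det B$. We fix such an $L$ with $L\ge3C+4$.

Only finitely many elements of $\overline K$ occur in the $e_j$ and
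$g_j^*$. Let $K'$ be a finite Galois extension of $K$ that contains
them. After shrinking $V$, we may assume that
\begin{itemize}
\item $K'=\CC(V')$ for a finite unramified Galois cover $V'\to V$, and
these elements are regular on $V'$;
\item each $c_i(n)$ is a ratio of polynomials in $n$ whose
coefficients are regular on $V$, with a monic denominator;
\item the entries $\rho$ of all $e_j$ and the leading coefficient of
$\det B$ do not vanish on $V'$;
\item at every point of $V'$ the monomials $\mu_j$ are distinct.
\end{itemize}
The entries of $B$, $\Theta^{-1}$ and $\Delta$ are polynomials in
$\log n$. Their coefficients are Laurent series in $n^{-1/m}$ that
converge for large $n$, locally uniformly on $V'$. So the bounds on
the degrees turn into true estimates, and locally uniformly on $V'$ we
have
\begin{equation}\label{def_w}
W(n):=\Theta(n)^{-1}B(n+1)^{-1}\Delta(n)=O(n^{-4}).
\end{equation}

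To each critical entry we attach a \emph{wall} in $V'$. It is the set
$|\lambda_{ij}|=1$ if $\lambda_{ij}$ stands at the position of $\rho$,
and the set $\re\lambda_{ij}=0$ otherwise. Since $\lambda_{ij}$ is
non-constant, the wall is a closed null set. The entries of the size
of $\mu_i/\mu_j$ that precede the critical position are constant, and
the entry at that position vanishes only on the wall. Therefore
\emph{on a connected set that avoids the walls, the ordering of
$|\mu_1|,\ldots,|\mu_r|$ by growth is the same at all points}.

Part (a) of the next lemma goes back to Birkhoff and
Trjitzinsky~\cite{bir_trj}. To control the dependence on the point, we
prove both parts by the discrete form of Levinson's
argument~\cite{ben_lut}.

\begin{lemma}\label{lem_basis}
Let $v'\in V'$.
\begin{itemize}
\item[(a)] The recurrence~\eqref{rec}, specialised at $v'$, has for
large $n$ a basis of solutions $u_j(n)\sim\mu_j(n)$, $1\le j\le r$.
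\item[(b)] If $v'$ does not lie on a wall, then there are a
neighbourhood $D$ of $v'$ and $N\in\NN$ such that these bases can be
chosen for $n\ge N$ at all points of $D$, with all $u_j(n)$ and
$c_i(n)$ holomorphic on $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=\{v'\}$ in case (a), and let $D$ be a small ball around $v'$ in
case (b). Fix $j$ and put $h_i(n):=e_i(n)/e_j(n)$. We claim that for
small $D$ and large $N$ every index $i$ has one of the following two
properties:
\begin{itemize}
\item[$(-)$] at all points of $D$, the sequence $n|h_i(n)|$ is
non-increasing for $n\ge N$;
\item[$(+)$] at all points of $D$, the sequence $n^2|h_i(n)|$ is
non-decreasing for $n\ge N$.
\end{itemize}
Indeed, consider the entries of the size of $h_i$ that precede
$\re\nu$. If all of them vanish on $D$, then $|h_i(n)|=n^{\re\nu}$.
For small $D$ we have either $\re\nu\le-1$ on $D$ or $\re\nu\ge-2$ on
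$D$, as required. Otherwise, take the first of these entries that does
not vanish identically on $D$. It has a constant sign and is bounded
away from zero on $D$. In case (b) this holds because the entry is
either constant or stands at the critical position. Then
$n\log|h_i(n+1)/h_i(n)|$ tends uniformly to $+\infty$ or to $-\infty$,
and the claim follows. We assign one of the two types to each index,
and the type $(+)$ to $j$.

We look for a solution of $X_{n+1}=A(n)X_n$ in the form
$X_n=e_j(n)B(n)Y_n$. By the definitions of $\Delta$ and $W$, the
equation for the coordinates of $Y_n$ is
$$
\frac{Y_{n+1,i}}{h_i(n+1)}-\frac{Y_{n,i}}{h_i(n)}=
\frac{(W(n)Y_n)_i}{h_i(n)}.
$$
It is satisfied by every bounded solution of $Y=\delta+\mathcal TY$,
where $\delta$ is the $j$-th unit vector and
$$
(\mathcal TY)_{n,i}:=\left\{\begin{array}{rl}
\displaystyle\sum_{k=N}^{n-1}\frac{h_i(n)}{h_i(k)}(W(k)Y_k)_i&
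\mbox{if $i$ has type $(-)$},\\[3ex]
\displaystyle-\sum_{k=n}^{\infty}\frac{h_i(n)}{h_i(k)}(W(k)Y_k)_i&
\mbox{if $i$ has type $(+)$}.
\end{array}\right.
$$
The factor $|h_i(n)/h_i(k)|$ is at most $k/n$ in the first sum and at
most $(k/n)^2$ in the second one. By~\eqref{def_w} we get
$$
\|(\mathcal TY)_n\|\le\frac{C_1}{n}\sup_{k\ge N}\|Y_k\|,
$$
where $C_1$ does not depend on $N$ or on the point of $D$. For
$N\ge2C_1$ the series $Y=\sum_{s\ge0}\mathcal T^s\delta$ converges
uniformly. Its sum satisfies $Y_n=\delta+O(1/n)$ and in case (b) is
holomorphic on $D$. The first coordinate of $X_n$ is then a solution
of~\eqref{rec} that equals
$$
u_j(n)=e_j(n)\sum_{i=1}^rg_i^*(n)Y_{n,i}=e_j(n)\big(g_j^*(n)+o(1)\big)
\sim\mu_j(n).
$$
By Lemma~\ref{lem_indep} these $r$ solutions are linearly independent
at every point of $D$, so they form a basis.
\end{proof}

\section{Estimating the essential dimension}

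We now prove Theorems~\ref{th1} and~\ref{th2}. We may assume that
$\deg f\ge2$. Write $R=R_1/R_2$ with coprime $R_1,R_2\in K[X]$. The
polynomial $R_2^{\deg f}f(R_1/R_2)$ is non-zero, because $f$ has no
roots in $K(X)$, and it is coprime to $R_2$. Let $G\in K[X]$ be the
product of its distinct monic irreducible factors. After shrinking
$V$, the coefficients of $G$ are regular on $V$, its discriminant does
not vanish, and
\begin{equation}\label{g_xi}
G(v,\xi(v))=0\quad\mbox{for all }v\in S.
\end{equation}

Choose a variety $\mathcal B$ with $\CC(\mathcal B)=F$ and shrink $V$
so that the inclusion $F\subset K$ gives a morphism
$\pi:V\to\mathcal B$. We will use the standard fact that a dominant
morphism of varieties with a geometrically irreducible generic fibre
has irreducible fibres over a dense Zariski open
set~\cite[9.7.7]{ega}. It applies to $\pi$, since $F$ is algebraically
closed in $K$. So we may assume that all non-empty fibres of $\pi$ are
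irreducible and hence connected. We may also assume that the
coefficients of the minimal polynomials of the $\lambda_{ij}$ are
regular on $\mathcal B$.

Let $\Omega$ be the set of $v\in V$ such that no point of $V'$ above
$v$ lies on a wall. It is open and its complement is a null set. The
values of $\lambda_{ij}$ at the points above $v$ are the roots of its
minimal polynomial specialised at $v$, so they depend only on
$\pi(v)$. Therefore \emph{$\Omega$, and each of its connected
components, is a union of fibres of $\pi$}.

By a \emph{chart} we mean a connected open set $D\subset\Omega$
together with a lift to $V'$ on which the conclusion of
Lemma~\ref{lem_basis}(b) holds. Countably many charts cover $\Omega$.
A subset of a chart $D$ is called \emph{thin} if some non-zero
holomorphic function on $D$ vanishes on it.

\begin{proposition}\label{prop1}
If $S\cap D_0$ is not thin for some chart $D_0$, then
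$\ed(f)\le r-1$.
\end{proposition}

\begin{proof}
{\bf Step 1. The leading ratio in one chart.} Let $D$ be a chart. We
may assume that $p_n$ and $q_n$ satisfy~\eqref{rec} for all $n\ge N$.
By comparing the values at $n=N,\ldots,N+r-1$, we write
$$
p_n=\sum_{j=1}^rP_ju_j(n),\qquad q_n=\sum_{j=1}^rQ_ju_j(n),\qquad
n\ge N,
$$
where $P_j$ and $Q_j$ are ratios of holomorphic functions on $D$. Not
all of them vanish identically, since $S$ is non-empty and so
$q_n\neq0$ for large $n$. Among the indices with
$(P_j,Q_j)\not\equiv(0,0)$, let $J$ be the set of those for which
$|\mu_j|$ grows fastest. This set does not depend on the point of $D$.

Call $v\in D$ typical if $p_n$ and $q_n$ are regular at $v$ for
$N\le n<N+r$, and none of the non-zero functions among $P_j,Q_j$
vanishes at $v$. The remaining points form a thin set. At a typical
point Lemma~\ref{lem_ratio} applies with the set $J$ just defined.

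Call $D$ good if for $j\in J$ all $Q_j$ are non-zero and all the
functions $P_j/Q_j$ coincide. In this case we denote that function by
$\xi_D$. By Lemma~\ref{lem_ratio}, in a good chart the sequences
$p_n(v),q_n(v)$ have the leading ratio $\xi_D(v)$ at every typical
point. In a chart that is not good, the points with a leading ratio
form a thin set.

{\bf Step 2. Continuation.} At the typical points of $S\cap D_0$ the
limit $\xi(v)$ is the leading ratio. These points do not form a thin
set. Hence $D_0$ is good, and~\eqref{g_xi} implies that
$G(v,\xi_{D_0}(v))=0$ identically.

Suppose that a chart $D$ meets a good chart $D'$. Then the leading
ratio exists on a non-empty open subset of $D$, so $D$ is good too.
The leading ratio depends only on the sequences $p_n(v)$ and $q_n(v)$,
and not on the chart or its lift. Hence $\xi_D=\xi_{D'}$ on
$D\cap D'$. Let $\Omega_0$ be the connected component of $\Omega$ that
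contains $D_0$. It follows that all the charts in $\Omega_0$ are good,
and the functions $\xi_D$ glue to a single-valued meromorphic function
$\xi_0$ on $\Omega_0$ with $G(v,\xi_0(v))=0$. As $G$ is monic, $\xi_0$
is locally bounded and therefore holomorphic.

{\bf Step 3. Restriction to the fibres.} For a fibre $Z$ of $\pi$,
consider its finite unramified cover
$$
\widetilde Z:=\{(v,X)\in Z\times\CC:\ G(v,X)=0\}.
$$
If $Z\subset\Omega_0$, the graph of $\xi_0$ over $Z$ is a connected
component of $\widetilde Z$. Connected components of a complex variety
are algebraic. So $\widetilde Z$ has an irreducible component of
degree one over $Z$. This happens for all the fibres over the Zariski
dense set $\pi(\Omega_0)\subset\mathcal B$.

On the other hand, let $G=G_1\cdots G_s$ be the decomposition into
monic irreducible factors over $K\overline F$. These factors are
defined over $KF_1$ for a finite extension $F_1=\CC(\mathcal B_1)$ of
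$F$. Over a dense Zariski open subset of
$V\times_{\mathcal B}\mathcal B_1$, each equation $G_l=0$ defines a
variety whose generic fibre over $\mathcal B_1$ is geometrically
irreducible. So its general fibre is irreducible too. Hence for all
the fibres $Z$ over a dense Zariski open subset of $\mathcal B$, the
irreducible components of $\widetilde Z$ have degrees
$\deg G_1,\ldots,\deg G_s$ over $Z$.

We conclude that some $G_l$ is linear, that is, $G$ has a root in
$K\overline F$. The value of $R$ at this root is a root
$x\in K\overline F$ of $f$. By~\eqref{descent}, the extension $K(x)/K$
has a generator whose minimal polynomial lies in $F[X]$.
Lemma~\ref{lem_trdeg} now gives $\ed(f)\le\trdeg F\le r-1$.
\end{proof}

Under the assumptions of Theorem~\ref{th1}, the closure of $S$ has
positive measure. Since $V\setminus\Omega$ is a null set, this closure
meets some chart $D_0$ in a set of positive measure. Then $S\cap D_0$
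is not thin, and Proposition~\ref{prop1} applies. The statement about
continued fractions follows by passing to the scheme
$(p_{Tn},q_{Tn})$. This proves Theorem~\ref{th1}.

For Theorem~\ref{th2} we use the same scheme. Now $V$ is a Zariski
open subset of $\CC^d$, and the difficulty is that the walls may cover
an open part of $\RR^d$. We claim that after shrinking $V$ one has
\begin{equation}\label{real}
S\cap\RR^d\subset\Omega.
\end{equation}
If the scheme has order one, or if there is no critical entry, then
$\Omega=V$. Otherwise $r=2$ and $m_2\neq0$ in~\eqref{contr}. Shrink
$V$ so that $\lambda_{12}$ omits the values $0$ and $\pm1$ on $V'$,
and so that at each point of $V$ the values $m_1(n)$ and $m_2(n)\neq0$
are defined for large $n$.

Let $v\in S\cap\RR^d$ and let $v'$ be any point above $v$. Take the
basis $u_1,u_2$ from Lemma~\ref{lem_basis}(a). The specialised
recurrence is real, so $\overline{u_1}$ and $\overline{u_2}$ are also
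its solutions. Sequences asymptotic to distinct monomials are linearly
independent, whence
$\{\overline{\mu_1},\overline{\mu_2}\}=\{\mu_1,\mu_2\}$.

Suppose that $\overline{\mu_1}=\mu_2$. Then $|\mu_1|=|\mu_2|$, and
Lemma~\ref{lem_ratio} gives $P_j=\xi(v)Q_j$ for both $j=1$ and $j=2$.
So $p_{Tn}(v)=\xi(v)q_{Tn}(v)$ for all large $n$. This is impossible,
because by~\eqref{contr}
$$
p_{T(n+1)}q_{Tn}-p_{Tn}q_{T(n+1)}=\pm m_2(n)\,\beta_1\beta_2\cdots
\beta_{Tn},
$$
and for large $n$ the right hand side does not vanish at $v$. Hence
both monomials have real data. Then $\lambda_{12}(v')$ is a real
number different from $0$ and $\pm1$, so $v'$ does not lie on a wall.
This proves~\eqref{real}.

The set $\Omega\cap\RR^d$ is open and semialgebraic, so its boundary
in $\RR^d$ is a null set. By~\eqref{real}, the closure of
$S\cap\RR^d$ therefore meets some chart $D_0$ in a set of positive
$d$-dimensional measure. The zeros of a non-zero holomorphic function
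on $D_0$ meet $\RR^d$ in a null set. So $S\cap D_0$ is not thin, and
Proposition~\ref{prop1} gives $\ed(f)\le1$. This proves
Theorem~\ref{th2}.

\end{document}
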